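\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\mathchardef\mhyphen="2D

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ged}{ged}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\ASreg}{ASreg}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\Gr}{\mhyphen Gr}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fm}{\mathfrak{m}}
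\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\fm}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\fg}{\textnormal{fg}}
\newcommand{\bb}{\textnormal{b}}

\begin{document}
\title{Admissible weights for homological regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a noetherian connected graded algebra $A$ with balanced dualizing
complex, the weighted Auslander--Buchsbaum formula of Kirkman, Won and
Zhang is known to hold for all perfect complexes when the weight is at
most $1$. We find, for each $A$, the exact set of weights for which it
holds, and we classify the sets that arise. For $A\neq\Bbbk$ they are the
finite unions of closed intervals with rational endpoints that contain
$(-\infty,1]$ and are bounded above. For commutative algebras and for
Koszul algebras we find the optimal error term at all other weights. We
also prove that vanishing of the weighted Artin--Schelter regularity at
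any one weight forces $A$ to be Artin--Schelter regular, which answers a
question of Kirkman, Won and Zhang, and we give the sharp lower bound for
this invariant on algebras that are not regular.
\end{abstract}

\subjclass[2020]{16E10, 16E65, 13D02}
\keywords{Castelnuovo--Mumford regularity, Tor-regularity,
Auslander--Buchsbaum formula, Artin--Schelter regular algebra, perfect
complex}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Fix a field $\Bbbk$. In this introduction $A\neq\Bbbk$ is a noetherian
connected graded $\Bbbk$-algebra that has a balanced dualizing complex,
and $\fm=A_{\geq1}$. For a real number $\xi$ and a complex $X$ of graded
left $A$-modules, Kirkman, Won and Zhang \cite{KWZ2} defined the weighted
Tor-, Castelnuovo--Mumford and Artin--Schelter regularities
\begin{align*}
\Torreg_\xi(X)&=\sup\{j-\xi i\mid \Tor^A_i(\Bbbk,X)_j\neq0\},\\
\CMreg_\xi(X)&=\sup\{j+\xi i\mid H^i_\fm(X)_j\neq0\},\\
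\ASreg_\xi(A)&=\Torreg_\xi(\Bbbk)+\CMreg_\xi(A).
\end{align*}
Extending work of J{\o}rgensen \cite{Jo2}, they proved in
\cite[Theorem 0.3]{KWZ2} that
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
\Torreg_\xi(X)-\Torreg_\xi(\Bbbk)\leq\CMreg_\xi(X)
\leq\Torreg_\xi(X)+\CMreg_\xi(A)
\end{equation}
for all $\xi$ and all nonzero $X\in\D^{\bb}_{\fg}(A\Gr)$. Call such an $X$
\emph{perfect} if it has finite projective dimension. Our subject is the
\emph{weighted Auslander--Buchsbaum formula}
\begin{equation}
\label{E0.0.2}\tag{E0.0.2}
\CMreg_\xi(X)=\Torreg_\xi(X)+\CMreg_\xi(A)
\end{equation}
for perfect complexes $X$.

For $\xi=1$ the formula is found in \cite[Theorem 4.2]{Rom} and \cite{Ng}
in the commutative case, and in \cite[Proposition 5.6]{DW} and
\cite[Theorem 0.7]{KWZ1} in general. It was proved for $0\leq\xi\leq1$ and
for $\xi\ll0$ in \cite[Theorem 0.4]{KWZ2}. Recently Wu and Yi
\cite[Theorem 1.8]{WY} proved it for all $\xi\leq1$, in a framework that
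also covers algebras which are not connected. For $\xi>1$ it fails over
Koszul Artin--Schelter (AS) regular algebras \cite[Remark 3.11(1)]{KWZ2},
so no larger range serves all algebras at once. We determine the range for
each individual algebra.

\begin{definition}
\label{def0.1}
A real number $\xi$ is \emph{admissible} for $A$ if \eqref{E0.0.2} holds
for every nonzero perfect complex $X$. The set of admissible weights is
denoted by $W(A)$.
\end{definition}

Write $\deg$ and $\ged$ for the top and the bottom degree of a graded
vector space, and put
\[
g=\ged\fm,\qquad t_i=\deg\Tor_i^A(\Bbbk,\Bbbk),\qquad
a_p=\deg H^p_\fm(A).
\]
Let $s=\depth(A)$ and $d=\lcd(A)$ be the least and the greatest $p$ with
$H^p_\fm(A)\neq0$. In Definition \ref{def2.1} we construct a complex
$K^\xi$ by resolving $\Bbbk$, except that at the $n$th step only cycles of
degree less than $\xi n$ are killed. A short initial piece of $K^\xi$ tests
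all perfect complexes.

\begin{theorem}
\label{thm0.2}
For each $p$ with $H^p_\fm(A)\neq0$, the threshold $\tau_p$ of Definition
{\rm\ref{def2.5}} is a rational number with denominator at most $d-p+1$,
and
\[
g\leq\tau_p\leq\max_{1\leq i\leq d-p+1}t_i/i.
\]
For $\xi\in\mathbb R$ the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\xi$ is admissible for $A$.
\item[(2)] Formula \eqref{E0.0.2} holds for the single complex
$X=K^\xi_{\leq d-s+1}$.
\item[(3)] There is a $p$ with $a_p+\xi p=\CMreg_\xi(A)$ and
$\xi\leq\tau_p$.
\end{enumerate}
\end{theorem}

In particular every $\xi\leq g$ is admissible, which contains the results
on connected algebras quoted above. In many cases $W(A)$ is a half-line
that can be written down at once.

\begin{corollary}
\label{cor0.3}
\begin{enumerate}
\item[(1)] If $A$ is Cohen--Macaulay (that is, $s=d$), then
$W(A)=(-\infty,e]$, where $e$ is the least integer such that
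$H^d_\fm(A)_{a_d}\subseteq\sum_{j=1}^eH^d_\fm(A)A_j$.
\item[(2)] If $A$ is AS Gorenstein, then $W(A)=(-\infty,g]$.
\item[(3)] If $A$ is generated in degree $1$ and is Cohen--Macaulay or
commutative, then $W(A)=(-\infty,1]$.
\item[(4)] If $A$ is generated in degree $1$ and
$\Torreg_1(\Bbbk)<\infty$, for instance if $A$ is Koszul, then
$W(A)=(-\infty,1]$.
\end{enumerate}
\end{corollary}

In general, however, the formula can fail at one weight and return at a
larger one. Example \ref{ex3.2} has $W(A)=(-\infty,1]\cup\{2\}$. The next
theorem lists everything that can happen.

\begin{theorem}
\label{thm0.4}
For a subset $\Sigma\subseteq\mathbb R$ the following conditions are
equivalent.
\begin{enumerate}
\item[(1)] $\Sigma=W(A)$ for some algebra $A$ as above.
\item[(2)] $\Sigma=W(A)$ for some such $A$ that is commutative.
\item[(3)] $\Sigma=W(A)$ for some such $A$ that is generated in degree $1$.
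\item[(4)] There are $r\geq0$ and rational numbers
$1\leq c_1\leq c_2\leq\dots\leq c_{2r+1}$ with
\[
\Sigma=(-\infty,c_1]\cup[c_2,c_3]\cup\dots\cup[c_{2r},c_{2r+1}].
\]
\end{enumerate}
\end{theorem}

By Corollary \ref{cor0.3}(3), conditions (2) and (3) can be met by the same
algebra only if $\Sigma=(-\infty,1]$.

We turn to complexes that need not be perfect. For $X=\Bbbk$, formula
\eqref{E0.0.2} reads $\ASreg_\xi(A)=0$. By \cite[Theorem 0.6]{KWZ2} this
forces $A$ to be AS regular, provided that $\xi\leq1$ or that $A$ is
Cohen--Macaulay. The question whether these provisos can be dropped is
raised just after that theorem, and one of them is still present in each of
the criteria of \cite[Theorems 1.9 and 1.10]{WY}. They can be dropped, and
the invariant has a gap above zero.

\begin{theorem}
\label{thm0.5}
Let $\xi$ be any real number.
\begin{enumerate}
\item[(1)] If $A$ is not AS regular, then $\ASreg_\xi(A)\geq g\geq1$.
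Equality $\ASreg_\xi(A)=g$ holds for $A=\Bbbk[x]/(x^2)$ with
$\deg x=g\leq\xi$.
\item[(2)] The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\ASreg_\xi(A)=0$;
\item[(b)] \eqref{E0.0.2} holds for all nonzero
$X\in\D^{\bb}_{\fg}(A\Gr)$;
\item[(c)] $A$ is AS regular and $\xi\leq g$.
\end{enumerate}
\end{enumerate}
\end{theorem}

At a weight that is not admissible, one wants the best substitute for
\eqref{E0.0.2}. Define the \emph{$\xi$-defect} of $A$ by
\[
\delta_\xi(A)=\sup\{\Torreg_\xi(X)+\CMreg_\xi(A)-\CMreg_\xi(X)\mid
X\neq0\text{ is perfect}\}.
\]
Then $W(A)$ is the set where the defect vanishes. By \eqref{E0.0.1} we have
$0\leq\delta_\xi(A)\leq\ASreg_\xi(A)$, but this upper bound can be infinite
even for hypersurfaces.

\begin{theorem}
\label{thm0.6}
\begin{enumerate}
\item[(1)] If $t_i-\xi i\to-\infty$ as $i\to\infty$, then
$\delta_\xi(A)=\ASreg_\xi(A)$. In particular
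$\delta_\xi(A)=\CMreg_\xi(A)$ if $A$ is Koszul and $\xi>1$.
\item[(2)] If $A$ is commutative, then for every $\xi$ the defect is
finite, and
\[
\delta_\xi(A)=\CMreg_\xi(A)-\lim_{\eta\to\xi^-}\CMreg_\xi(K^\eta).
\]
\end{enumerate}
\end{theorem}

Example \ref{ex6.1} turns part (2) into a closed formula for complete
intersections. We do not know whether the defect is finite for every
noncommutative $A$.

Here is the plan. Section \ref{sec1} fixes conventions and states the known
results that we use. Section \ref{sec2} introduces $K^\xi$ and the
thresholds. Theorem \ref{thm0.2} and Corollary \ref{cor0.3}(1--3) are
proved in Section \ref{sec3}, Theorem \ref{thm0.5} in Section \ref{sec4},
and Theorem \ref{thm0.4} in Section \ref{sec5}. Section \ref{sec6} contains
the proofs of Theorem \ref{thm0.6} and Corollary \ref{cor0.3}(4).

\section{Preliminaries}
\label{sec1}

Modules are graded and maps preserve degrees. We write $A\Gr$ and
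$A^{\op}\Gr$ for the categories of left and of right modules. The shifts
are $M(j)_m=M_{j+m}$ and $X[i]^n=X^{i+n}$, the graded vector space dual is
$M'$, and $\deg0=-\infty$. An unadorned $\otimes$ is over $\Bbbk$. For the
definitions of AS regular algebras and AS Gorenstein algebras of type
$(d,\bfl)$ see \cite[Definition 0.1]{KWZ2}, and for balanced dualizing
complexes see \cite{Ye}. The following is in force everywhere.

\begin{hypothesis}
\label{hyp1.1}
The algebra $A$ is noetherian, connected graded and different from $\Bbbk$,
and it has a balanced dualizing complex.
\end{hypothesis}

We keep the notation $g,t_i,a_p,s,d$ of the introduction, and write
$H_\fm(X)=\bigoplus_pH^p_\fm(X)$. We need these standard facts.

\begin{theorem}
\label{thm1.2}
\begin{enumerate}
\item[(1)] \cite[Theorems 5.1 and 6.3]{VdB}, \cite{Jo1}
The complex of bimodules $\RG(A)$ has finitely many nonzero cohomology
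modules, each of finite top degree. There is an isomorphism
$\RG(X)\cong\RG(A)\otimes^L_AX$, natural in $X\in\D^-(A\Gr)$.
\item[(2)] \cite[Theorem 5.1]{VdB}, \cite[Proposition 1.3]{YZ}
If $0\neq X\in\D^-_{\fg}(A\Gr)$, then $H_\fm(X)\neq0$.
\item[(3)] \cite[Section 8]{AZ}, \cite[Theorem 6.3]{VdB}
A graded factor algebra $B$ of $A$ has a balanced dualizing complex. The
local cohomology of a bounded complex of $B$-modules is the same over $A$
as over $B$.
\item[(4)] \cite{Ye}
A noetherian AS Gorenstein algebra $T$ of type $(d,\bfl)$ has a balanced
dualizing complex. It is Cohen--Macaulay, and $H^d_\fm(T)\cong T'(\bfl)$ as
right modules.
\item[(5)] \cite{StZ}, \cite[Theorem 0.3]{Zh}; see
\cite[proof of Theorem 4.1]{KWZ2}.
If $A$ has finite global dimension, then it is AS regular.
\end{enumerate}
\end{theorem}

Let $Y$ be a complex. An element of $H^p(Y)_m$ is called a \emph{class of
$\xi$-weight $m+\xi p$}, and $\deg_\xi(Y)$ is the supremum of the
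$\xi$-weights of the nonzero classes. Thus
$\CMreg_\xi(X)=\deg_\xi(\RG(X))$.

By a \emph{free complex} we mean a complex $(X,\partial)$ of finitely
generated free left modules $X_i=X^{-i}$, with $X_i=0$ for $i\ll0$,
together with a homogeneous basis of each $X_i$. A basis element of $X_i$
of degree $j$ is a \emph{cell of type $(i,j)$}. Its \emph{$\xi$-weight} is
$j-\xi i$. The word ``weight'' alone, for a cell or a class, means
$\xi$-weight. We denote by $X_{\leq n}$ the subcomplex formed by the $X_i$
with $i\leq n$.

The complex $X$ is \emph{minimal} if $\partial X\subseteq\fm X$. In that
case $\Torreg_\xi(X)$ is the supremum of the weights of the cells, and the
boundary of a cell of type $(i,j)$ involves only cells of types $(i-1,j')$
with $j'<j$. Perfect complexes are always represented by bounded minimal
free complexes. The letter $F$ denotes the minimal free resolution of
${}_A\Bbbk$.

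\begin{lemma}
\label{lem1.3}
Let $X$ be a free complex and $Y$ a complex of right modules. If
$H^p(Y\otimes_AX)_m\neq0$, then $X$ has a cell of some type $(i,j)$ with
$H^{p+i}(Y)_{m-j}\neq0$. Hence, if all cells have weight at most $b$, then
$\deg_\xi(Y\otimes_AX)\leq\deg_\xi(Y)+b$.
\end{lemma}

\begin{proof}
Cohomology commutes with direct limits, so
$H^p(Y\otimes_AX_{\leq n})_m\neq0$ for some $n$. This complex has a finite
filtration with one factor $Y(-j)[i]$ for each cell of $X_{\leq n}$ of type
$(i,j)$. Now use the long exact sequences.
\end{proof}

By Theorem \ref{thm1.2}(1), the lemma applies to $H_\fm(X)$ on taking
$Y=\RG(A)$.

\begin{lemma}
\label{lem1.4}
Let $X$ be a free complex.
\begin{enumerate}
\item[(1)] If $n\geq d-p+1$, then $H^p_\fm(X_{\leq n})\to H^p_\fm(X)$ is
injective.
\item[(2)] Suppose that $X$ is nonzero and minimal, and that for each real
$b$ only finitely many cells have weight greater than $b$. Then for
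$n\gg0$ the complexes $X$ and $X_{\leq n}$ have the same $\Torreg_\xi$ and
the same $\CMreg_\xi$. Moreover $H_\fm(X)$ has a nonzero class of weight
$\CMreg_\xi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cell of $X/X_{\leq n}$ of type $(i,j)$ has $p-1+i>d$. So
$H^{p-1}_\fm(X/X_{\leq n})=0$ by Lemma \ref{lem1.3}.

(2) The statement on $\Torreg_\xi$ is immediate. By Theorem
\ref{thm1.2}(2) there is a real $b<\CMreg_\xi(X)$. Lemma \ref{lem1.3} gives
$\CMreg_\xi(X/X_{\leq n})\to-\infty$. Hence for $n\gg0$ the map
$H_\fm(X_{\leq n})\to H_\fm(X)$ is bijective in all weights $\geq b$. Only
finitely many such weights occur in $H_\fm(X_{\leq n})$, by Lemma
\ref{lem1.3} and Theorem \ref{thm1.2}(1). Both remaining statements follow.
\end{proof}

\section{Weighted partial resolutions}
\label{sec2}

This section introduces the test complex. The construction is the usual
process of killing cycles (compare \cite{Ta}), restricted to the cells of
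negative weight.

\begin{definition}
\label{def2.1}
Let $\xi\in\mathbb R$. Put $K^\xi_0=A$, $Z_0=\fm$, and $K^\xi_n=0$ for
$n<0$. For $n\geq1$, let $\partial\colon K^\xi_n\to K^\xi_{n-1}$ be a
minimal free cover of the submodule of $Z_{n-1}$ generated by its
homogeneous elements of degree less than $\xi n$, and let $Z_n$ be the
kernel of this map. We call $K^\xi$ the \emph{$\xi$-partial resolution} of
$\Bbbk$.
\end{definition}

The complex $K^\xi$ is minimal, contains $A$ as a subcomplex, and is unique
up to an isomorphism that is the identity on $A$.

\begin{lemma}
\label{lem2.2}
\begin{enumerate}
\item[(1)] A cell of $K^\xi$ of type $(i,j)$ with $i>0$ satisfies
$0<j<\xi i$.
\item[(2)] The complex $K^\xi_{\leq n}$ depends only on the integers
$\lceil\xi\rceil,\lceil2\xi\rceil,\dots,\lceil n\xi\rceil$.
\item[(3)] If $\xi\leq g$, then $K^\xi=A$. If $t_i<\xi i$ for
$1\leq i\leq n$, then $K^\xi_{\leq n}=F_{\leq n}$.
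\item[(4)] Let $\xi>0$, and let $L$ be a minimal free complex with
$L_{\leq0}=A$ whose other cells have negative weight. If $H_n(L)_j=0$
whenever $j<\xi(n+1)$ and $(n,j)\neq(0,0)$, then $L\cong K^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) are read off from the definition. For (4), let $n\geq1$. The
module $\partial L_n$ is generated in degrees less than $\xi n$, and it
contains all cycles of such degrees (for $n=1$, all such elements of
$\fm$). So it is the submodule prescribed in Definition \ref{def2.1}. A
homogeneous cycle in $L_n\setminus\fm L_n$ would have degree less than
$\xi n<\xi(n+1)$. It would then be a boundary, against minimality. Thus
$L_n\to\partial L_n$ is a minimal free cover.
\end{proof}

\begin{example}
\label{ex2.3}
If $A$ is Koszul, then $K^\xi=A$ for $\xi\leq1$ and $K^\xi=F$ for $\xi>1$.
If $A=\Bbbk[x]/(x^e)$ with $\deg x=1$ and $e\geq2$, then $K^\xi$ is $A$ for
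$\xi\leq1$, the Koszul complex on $x$ for $1<\xi\leq e/2$, and $F$ for
$\xi>e/2$.
\end{example}

The usefulness of $K^\xi$ comes from the following extension property.

\begin{lemma}
\label{lem2.4}
Let $X$ be a minimal free complex whose cells of types $(i,j)$ with $i>0$
all satisfy $j<\xi i$. Let $U\supseteq X_{\leq0}$ be a subcomplex spanned
by cells. Then every chain map $\phi\colon U\to K^\xi$ extends to $X$.
\end{lemma}

\begin{proof}
Let $n\geq1$, and suppose that $\phi$ has been extended to
$U+X_{\leq n-1}$. Let $w\notin U$ be a cell of type $(n,j)$. Then
$\phi(\partial w)\in Z_{n-1}$. For $n=1$ this holds because $X$ is minimal,
and for $n>1$ because $\partial\phi(\partial w)=\phi(\partial^2w)=0$. Since
$j<\xi n$, the element $\phi(\partial w)$ is the boundary of an element of
$K^\xi_n$ of degree $j$. Take that element as $\phi(w)$.
\end{proof}

\begin{definition}
\label{def2.5}
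Suppose $H^p_\fm(A)\neq0$. The \emph{$p$th threshold} $\tau_p$ of $A$ is
the supremum of the $\xi$ for which the inclusion $A\subseteq K^\xi$
induces a nonzero map
\begin{equation}
\label{E2.5.1}\tag{E2.5.1}
H^p_\fm(A)_{a_p}\longrightarrow H^p_\fm(K^\xi)_{a_p}.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem2.6}
Suppose $H^p_\fm(A)\neq0$, and put $n=d-p+1$.
\begin{enumerate}
\item[(1)] The map \eqref{E2.5.1} is nonzero if and only if
$\xi\leq\tau_p$.
\item[(2)] The number $\tau_p$ is rational with denominator at most $n$,
and $g\leq\tau_p\leq\max_{1\leq i\leq n}t_i/i$.
\item[(3)] The number $\tau_d$ is the least integer $e$ with
$H^d_\fm(A)_{a_d}\subseteq\sum_{j=1}^eH^d_\fm(A)A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1, 2) Let $J$ be the set of $\xi$ for which \eqref{E2.5.1} is nonzero. If
$\eta\leq\xi$, then $A\to K^\xi$ factors through $K^\eta$ by Lemma
\ref{lem2.4}. So $J$ is closed downwards. It contains $g$ by Lemma
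\ref{lem2.2}(3).

By Lemma \ref{lem1.4}(1), we may replace $K^\xi$ by $K^\xi_{\leq n}$ in
deciding whether $\xi\in J$. Let $\alpha<\beta$ be neighbors in the
discrete set of rational numbers with denominator at most $n$. By Lemma
\ref{lem2.2}(2), the interval $(\alpha,\beta]$ is either contained in $J$
or disjoint from $J$.

It remains to bound $J$. Suppose $\xi\in J$ and $t_i<\xi i$ for
$1\leq i\leq n$. Then $K^\xi_{\leq n}=F_{\leq n}$, so Lemma
\ref{lem1.4}(1) for $F$ shows that
$H^p_\fm(A)_{a_p}\to H^p_\fm(\Bbbk)_{a_p}$ is nonzero. This forces $p=0$
and $a_0=0$. But
\begin{equation}
\label{E2.6.1}\tag{E2.6.1}
a_0\neq0,
\end{equation}
since otherwise $1\in H^0_\fm(A)$, so that $A=H^0_\fm(A)$ has top degree
$0$ and equals $\Bbbk$. Hence $J=(-\infty,\tau_p]$, with $\tau_p$ as
described.

(3) Here $n=1$. The kernel of $H^d_\fm(A)\to H^d_\fm(K^\xi_{\leq1})$ is the
image of $H^d_\fm(A)\otimes_AK^\xi_1\to H^d_\fm(A)$. As
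$\partial K^\xi_1=\sum_{0<j<\xi}AA_j$, this image is
$\sum_{0<j<\xi}H^d_\fm(A)A_j$. It contains $H^d_\fm(A)_{a_d}$ exactly when
$\xi>e$.
\end{proof}

\section{The weighted Auslander--Buchsbaum formula}
\label{sec3}

Our aim in this section is Theorem \ref{thm0.2}. Fix $\xi$. Call a perfect
complex $X$ \emph{normalized} if
\begin{enumerate}
\item[(a)] it has a cell of type $(0,0)$,
\item[(b)] all its cells have weight at most $0$, and
\item[(c)] its cells of types $(i,j)$ with $i>0$ have negative weight.
\end{enumerate}
Every nonzero perfect complex has a normalized shift. Indeed, among the
cells of greatest weight choose one with $i$ as large as possible, and move
it to type $(0,0)$. A shift changes $\CMreg_\xi$ and $\Torreg_\xi$ by the
same amount, so \eqref{E0.0.2} and the defect need only be tested on
normalized complexes.

The next proposition is the main step. Its second parameter $\eta$ will
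differ from $\xi$ only in Section \ref{sec6}. The use of a subcomplex cut
out by internal degrees follows \cite[Lemma 3.9(4)]{KWZ2}.

\begin{proposition}
\label{pro3.1}
Let $X$ be normalized, and let $\eta\leq\xi$ be such that $j<\eta i$ for
all cells of $X$ of types $(i,j)$ with $i>0$. Let $Y$ be a complex of right
modules with $c:=\deg_\xi(Y)$ finite. If some class of $\xi$-weight $c$ in
$H(Y)$ has nonzero image in $H(Y\otimes_AK^\eta)$, then
$\deg_\xi(Y\otimes_AX)=c$.
\end{proposition}

\begin{proof}
Let $y\in H^p(Y)_m$ be such a class, so that $m+\xi p=c$. By Lemma
\ref{lem1.3} we have $\deg_\xi(Y\otimes_AX)\leq c$. We will show that
$H^p(Y\otimes_AX)_m\neq0$.

Let $v$ be a cell of type $(0,0)$, and let $U$ be the span of the cells of
types $(i,j)$ with $i<0$ and $j<0$. By minimality, $U$ and $V:=U+Av$ are
subcomplexes of $X$. There is a termwise split exact sequence
\[
0\to U\to V\xrightarrow{\ \pi\ }A\to0,\qquad\pi(v)=1.
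\]

\medskip\noindent
\textbf{Claim.} $H^{p+1}(Y\otimes_AU)_m=0$.

\medskip\noindent
\emph{Proof of the claim.} Otherwise Lemma \ref{lem1.3} gives a cell of $U$
of type $(i,j)$ with $H^{p+1+i}(Y)_{m-j}\neq0$. The weight of this space is
$c+\xi(i+1)-j$. If $\xi>0$, then $\xi(i+1)-j\geq\xi>0$ by (b). If
$\xi\leq0$, then $\xi(i+1)-j\geq-j>0$ because $i+1\leq0$. Either way the
weight exceeds $c=\deg_\xi(Y)$, a contradiction.

\medskip
By the claim, $y=\pi_*(z)$ for some $z\in H^p(Y\otimes_AV)_m$. Taking the
coefficient of $v$ is a chain map $X_{\leq0}\to A\subseteq K^\eta$, and by
Lemma \ref{lem2.4} it extends to a chain map $\phi\colon X\to K^\eta$. The
restriction of $\phi$ to $V$ is $\pi$ followed by the inclusion of $A$. So
the composite
\[
H^p(Y\otimes_AV)_m\to H^p(Y\otimes_AX)_m
\xrightarrow{\ \phi_*\ }H^p(Y\otimes_AK^\eta)_m
\]
sends $z$ to the image of $y$, which is nonzero. Hence the middle term is
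nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The first statement is Lemma \ref{lem2.6}(2), and (1) $\Rightarrow$ (2)
holds by definition. Put $c=\CMreg_\xi(A)$.

(2) $\Rightarrow$ (3) Let $X=K^\xi_{\leq d-s+1}$. Since
$\Torreg_\xi(X)=0$, condition (2) and Lemma \ref{lem1.4}(2) give a nonzero
class $z\in H^p_\fm(X)_m$ of weight $c$. The cells of $X/A$ have negative
weight, so $H^p_\fm(X/A)_m=0$ by Lemma \ref{lem1.3}. Thus $z$ comes from
$H^p_\fm(A)_m$. It follows that $p\geq s$, and that $m=a_p$ by the
maximality of $c$. By Lemma \ref{lem1.4}(1), $z$ stays nonzero in
$H^p_\fm(K^\xi)$. Therefore $\xi\leq\tau_p$.

(3) $\Rightarrow$ (1) By Lemma \ref{lem2.6}(1), some class of weight $c$ in
$H_\fm(A)$ has nonzero image in $H_\fm(K^\xi)$. Proposition \ref{pro3.1},
with $Y=\RG(A)$ and $\eta=\xi$, gives $\CMreg_\xi(X)=c$ for every
normalized $X$. This is \eqref{E0.0.2}.
\end{proof}

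\begin{proof}[Proof of Corollary \ref{cor0.3}{\rm(1--3)}]
(1) Theorem \ref{thm0.2} gives $W(A)=(-\infty,\tau_d]$, and Lemma
\ref{lem2.6}(3) computes $\tau_d$.

(2) By Theorem \ref{thm1.2}(4), $H^d_\fm(A)\cong A'(\bfl)$, and its top
degree part is spanned by the augmentation $\epsilon\colon A\to\Bbbk$.
Choose $0\neq x\in A_g$ and a linear form $\lambda$ on $A_g$ with
$\lambda(x)=1$. Then $\lambda x=\epsilon$, so $e=g$ in (1).

(3) We have $g=t_1=1$. If $A$ is Cohen--Macaulay, then $\tau_d=1$ by Lemma
\ref{lem2.6}(2). Suppose that $A$ is commutative and $\xi>1$. Let $S$ be
the symmetric algebra of $A_1$, and let $X$ be the Koszul complex over $A$
on a basis of $A_1$. Then $\Torreg_\xi(X)=0$, and the homology
$\Tor^S(\Bbbk,A)$ of $X$ is finite-dimensional. By the equality of the two
classical regularities over $S$ \cite{EG},
\begin{align*}
\CMreg_\xi(X)&=\max_i\{\deg\Tor_i^S(\Bbbk,A)-\xi i\}\\
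&\leq\max_i\{\deg\Tor_i^S(\Bbbk,A)-i\}=\CMreg_1(A)\leq\CMreg_\xi(A).
\end{align*}
If $\xi$ is admissible, both inequalities are equalities. The first maximum
is then attained at $i=0$, so all these numbers are $0$. Choose $p$ with
$a_p+p=0$. From $a_p+\xi p\leq0$ we get $p=0$, which contradicts
\eqref{E2.6.1}.
\end{proof}

\begin{example}
\label{ex3.2}
Let $A=\Bbbk[x,y,z]/(x^3,xy,xz,z^2)$, where $\deg x=1$ and
$\deg y=\deg z=e\geq2$. Then $H^0_\fm(A)=\Bbbk x\oplus\Bbbk x^2$, so
$a_0=2$. For $\xi>1$ the map $A(-1)\xrightarrow{x}A\subseteq K^\xi$ is
null-homotopic. Hence $x^2=x\cdot x$ vanishes in $H^0_\fm(K^\xi)$, and
$\tau_0=1$. Next, $H^1_\fm(A)=H^1_\fm(B)$ for the Gorenstein algebra
$B=\Bbbk[y,z]/(z^2)$, which has type $(1,0)$ and is generated in degree
$e$. So $a_1=0$, and $\tau_1=e$ by Lemma \ref{lem2.6}(3). Since
$\CMreg_\xi(A)=\max\{2,\xi\}$, Theorem \ref{thm0.2} gives
\[
W(A)=(-\infty,1]\cup[2,e].
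\]
For $e=2$ there is an isolated admissible weight.
\end{example}

\section{Vanishing of weighted Artin--Schelter regularity}
\label{sec4}

We derive Theorem \ref{thm0.5} from an inequality in which no weight
appears. Behind it is a fact from commutative algebra: a local ring $R$ is
regular if a syzygy of its residue field $\Bbbk$ has a nonzero free
summand, or if $\Ext_R(\Bbbk,R)\to\Ext_R(\Bbbk,\Bbbk)$ is nonzero
\cite{Du,Ma}. In place of commutativity we use a class that lifts to the
derived category of bimodules.

\begin{theorem}
\label{thm4.1}
If $A$ is not AS regular and $s=\depth(A)$, then
\[
\deg\Tor^A_s(\Bbbk,\Bbbk)+\deg H^s_\fm(A)\geq g.
\]
\end{theorem}

\begin{proof}
Assume that $t_s+a_s<g$. By Theorem \ref{thm1.2}(5), it is enough to prove
that $A$ has finite global dimension.

\medskip\noindent
\textbf{Step 1.} A nonzero element of $H^s_\fm(A)_{a_s}$ is killed by $\fm$
on both sides. It spans a sub-bimodule $N\cong\Bbbk(-a_s)$. Since
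$H^s_\fm(A)$ is the lowest cohomology module of $\RG(A)$, we obtain a
morphism
\[
f\colon N[-s]\to H^s_\fm(A)[-s]\to\RG(A)\to A
\]
in the derived category of graded bimodules. The morphism $N[-s]\to\RG(A)$
is nonzero on $H^s$. As $N$ is $\fm$-torsion, composition with
$\RG(A)\to A$ is a bijection
\[
\Hom_{\D(A\Gr)}(N[-s],\RG(A))\to\Hom_{\D(A\Gr)}(N[-s],A).
\]
So $f$ is nonzero in $\D(A\Gr)$. There it is represented by a nonzero map
of left modules $F_s(-a_s)\to A$. The basis elements of $F_s(-a_s)$ have
degree at most $t_s+a_s<g$, so they are sent into $A_{<g}=\Bbbk$. One of
them therefore goes to a nonzero scalar. Consequently
$H^0(\Bbbk\otimes^L_Af)\neq0$.

\medskip\noindent
\textbf{Step 2.} Because $f$ is a morphism of bimodule complexes, it gives
morphisms
\[
\theta_M=M\otimes^L_Af\colon\ M\otimes^L_AN[-s]\to M
\]
in $\D(A^{\op}\Gr)$, natural in $M\in\D^-(A^{\op}\Gr)$. Let $P$ be the
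minimal free resolution of $\Bbbk_A$. The source of $\theta_\Bbbk$ is the
complex $V=P\otimes_AN[-s]$, with $V^q=P_{s-q}\otimes_AN$. It has zero
differential, and $\fm$ acts on it as zero. By Step 1, some element of
$V^0$ of degree $0$ is sent to $1$ by $H^0(\theta_\Bbbk)$. This element
defines a chain map of right modules $\sigma\colon\Bbbk\to V$ with
$\theta_\Bbbk\sigma=\mathrm{id}_\Bbbk$.

\medskip\noindent
\textbf{Step 3.} Let $j\in\mathbb Z$, let $M=\Bbbk(j)[s+1]$, and let
$u\colon\Bbbk\to M$ be a morphism in $\D(A^{\op}\Gr)$. Represent $u$ by a
chain map $P\to P(j)[s+1]$. By naturality,
\[
u=u\circ\theta_\Bbbk\circ\sigma
=\theta_M\circ(u\otimes_AN[-s])\circ\sigma.
\]
Here $(u\otimes_AN[-s])\circ\sigma$ is a chain map $\Bbbk\to V(j)[s+1]$.
The term of its target in position $0$ is
$V^{s+1}(j)=(P_{-1}\otimes_AN)(j)=0$. Hence $u=0$. Thus
$\Ext^{s+1}_{A^{\op}}(\Bbbk,\Bbbk)=0$, and the global dimension of $A$ is
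at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
(1) By Theorem \ref{thm4.1},
\[
\ASreg_\xi(A)\geq(t_s-\xi s)+(a_s+\xi s)=t_s+a_s\geq g.
\]
For $A=\Bbbk[x]/(x^2)$ with $\deg x=g$ we have $t_i=gi$ and
$\CMreg_\xi(A)=g$. So $\ASreg_\xi(A)=g$ when $\xi\geq g$.

(2) Since $\CMreg_\xi(\Bbbk)=0$, condition (a) is \eqref{E0.0.2} for
$X=\Bbbk$. Conversely, under (a) the two bounds in \eqref{E0.0.1} coincide.
So (a) and (b) are equivalent. If they hold, then $A$ is AS regular by part
(1), and $\xi\leq g$ by Corollary \ref{cor0.3}(2). If (c) holds, then
$\Bbbk$ is perfect and $\xi$ is admissible, which gives (a).
\end{proof}

\section{Algebras with prescribed admissible weights}
\label{sec5}

Theorem \ref{thm0.4} is proved in this section. We build a fiber product
whose factors take turns in attaining $\CMreg_\xi$ as $\xi$ grows, and
which alternately satisfy and violate \eqref{E0.0.2}.

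Let $\mathfrak g$ be a finite-dimensional positively graded Lie algebra.
Its enveloping algebra $U(\mathfrak g)$ is a noetherian AS regular domain
\cite[Theorem 2.1]{FV}. By the Chevalley--Eilenberg resolution, it has type
$(\dim\mathfrak g,\sum_jj\dim\mathfrak g_j)$. Let $\mathcal U$ be the class
of connected graded factor algebras, other than $\Bbbk$, of such enveloping
algebras. Its members satisfy Hypothesis \ref{hyp1.1}, by Theorem
\ref{thm1.2}(3, 4). The class $\mathcal U$ is closed under tensor products.
It is also closed under fiber products over $\Bbbk$, since these are factor
algebras of tensor products. Both operations preserve commutativity and
generation in degree $1$.

For $B,E\in\mathcal U$ we have the K\"unneth formula
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
H_\fm(E\otimes B)\cong H_\fm(E)\otimes H_\fm(B)
\end{equation}
of right $E\otimes B$-modules. To see this, compute the left side with the
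cofinal ideals $E_{\geq n}\otimes B+E\otimes B_{\geq n}$, using the tensor
product of resolutions of $E/E_{\geq n}$ and $B/B_{\geq n}$ by finitely
generated free modules.

\begin{definition}
\label{def5.1}
A number $\xi>1$ is \emph{obstructed} for $A$ if every class of weight
$\CMreg_\xi(A)$ in $H_\fm(A)$ belongs to $H_\fm(A)A_1$.
\end{definition}

An obstructed weight is not admissible. Indeed, for $\xi>1$ and $x\in A_1$
the map $A(-1)\xrightarrow{\cdot x}A\subseteq K^\xi$ is null-homotopic. So
$H_\fm(A)A_1$ maps to zero in $H_\fm(K^\xi)$, and Theorem \ref{thm0.2}(3)
fails by Lemma \ref{lem2.6}(1).

\begin{lemma}
\label{lem5.2}
Let $A$ be the fiber product over $\Bbbk$ of algebras
$B^0,\dots,B^n\in\mathcal U$ of depth at least $2$. Let $\xi>1$, and assume
that $c:=\max_i\CMreg_\xi(B^i)>\xi$. Let $I$ be the set of $i$ with
$\CMreg_\xi(B^i)=c$.
\begin{enumerate}
\item[(1)] If $\xi$ is obstructed for $B^i$ for all $i\in I$, then it is
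obstructed for $A$.
\item[(2)] If $\xi$ is admissible for $B^i$ for some $i\in I$, then it is
admissible for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an exact sequence of $A$-bimodules
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
0\to A\to\textstyle\bigoplus_iB^i\to\Bbbk^{n}\to0.
\end{equation}
By Theorem \ref{thm1.2}(3), it gives $H^0_\fm(A)=0$, $H^1_\fm(A)=\Bbbk^n$,
and $H^p_\fm(A)=\bigoplus_iH^p_\fm(B^i)$ for $p\geq2$, as right modules.
Hence $\CMreg_\xi(A)=c$, and the classes of weight $c$ lie in
$\bigoplus_{i\in I}H_\fm(B^i)$. Part (1) follows, since each $A\to B^i$ is
surjective.

For (2), let $X$ be a normalized complex over $A$, and let $i$ be as in the
statement. The complex $B^i\otimes_AX$ is minimal over $B^i$ and has the
same cells as $X$. So $H_\fm(B^i\otimes_AX)$ has a nonzero class of weight
$c$. All nonzero classes of $H_\fm(\Bbbk^n\otimes_AX)$ have weight at most
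$0<c$. Tensoring \eqref{E5.2.1} with $X$, we conclude that $H_\fm(X)$ has a
nonzero class of weight $c$. By \eqref{E0.0.1}, $\CMreg_\xi(X)=c$.
\end{proof}

\begin{lemma}
\label{lem5.3}
Let $p\geq2$, $C\geq1$ and $N\geq2C+3$ be integers, and put
$\ell(\xi)=N+p\xi$.
\begin{enumerate}
\item[(1)] There is a commutative algebra $D\in\mathcal U$ of depth $p$,
generated in degree $1$, such that $\CMreg_\xi(D)=\ell(\xi)$ for all $\xi$,
and every $\xi>1$ is obstructed for $D$.
\item[(2)] There is an algebra $G\in\mathcal U$ of depth $p$, with
$\CMreg_\xi(G)\geq\ell(\xi)$ for all $\xi$, such that
\begin{enumerate}
\item[(a)] if $1<\xi\leq C$, then $\CMreg_\xi(G)=\ell(\xi)$ and $\xi$ is
admissible for $G$;
\item[(b)] if $\xi>1$ and $\CMreg_\xi(G)>\ell(\xi)$, then $\xi$ is
obstructed for $G$.
\end{enumerate}
One can choose $G$ to be commutative. Alternatively, one can choose it to
be generated in degree $1$.
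\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $D=\Bbbk[x_1,\dots,x_p,z]/(z^{N+p+1})$ with all variables of
degree $1$. It is Gorenstein of type $(p,-N)$. The top degree part of
$H^p_\fm(D)$ lies in $H^p_\fm(D)D_1$, by the proof of Corollary
\ref{cor0.3}(2).

(2) For a commutative example take $G=\Bbbk[y_1,\dots,y_p,z]/(z^2)$ with
$\deg y_i=C$ and $\deg z=N+pC$. It is Gorenstein of type $(p,-N)$. So (a)
follows from Corollary \ref{cor0.3}(2), and (b) is vacuous.

We now construct an example generated in degree $1$. Let $\mathfrak g$ be
the Lie algebra with basis $x,y_1,\dots,y_N$, where $\deg x=1$ and
$\deg y_i=i$, and with brackets
\[
[x,y_i]=y_{i+1}\ \ (i<N),\qquad[x,y_N]=0,\qquad[y_i,y_j]=0.
\]
The algebra $S=U(\mathfrak g)$ is generated by $x$ and $y_1$, and $y_N$ is
central in it. Put
\[
T=S/y_NS,\qquad E=S/y_NS_{\geq1},\qquad B=T\times_\Bbbk T,\qquad
G=E\otimes B^{\otimes p}.
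\]
These algebras are in $\mathcal U$ and are generated in degree $1$.

The algebra $T=U(\mathfrak g/\Bbbk y_N)$ is an AS regular domain of type
$(N,1+N(N-1)/2)$. Let $\Omega=H^N_\fm(T)$. It is a shift of $T'$, and $T$
is a domain, so $\Omega=\Omega x$. For $\xi\leq C$, its nonzero classes
have weight at most
\begin{equation}
\label{E5.3.1}\tag{E5.3.1}
N\bigl(\xi-\tfrac{N-1}{2}\bigr)-1\leq-N-1<-C.
\end{equation}
The exact sequences $0\to\Bbbk(-N)\to E\to T\to0$ and
$0\to B\to T\oplus T\to\Bbbk\to0$ show that the nonzero local cohomology
modules of $E$ and $B$ are
\[
H^0_\fm(E)=\Bbbk(-N),\quad H^N_\fm(E)=\Omega,\quad
H^1_\fm(B)=\Bbbk,\quad H^N_\fm(B)=\Omega\oplus\Omega.
\]
By \eqref{E5.0.1}, $H_\fm(G)=\Bbbk h\oplus M$. Here $h\in H^p_\fm(G)_N$
spans the tensor product of the one-dimensional factors, and $M$ is a
direct sum of tensor products with at least one factor $\Omega$. The
module $M$ lies in cohomological degrees greater than $p$, so $G$ has depth
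$p$. Also $M=MG_1$. As $h$ has weight $\ell(\xi)$, we get
$\CMreg_\xi(G)\geq\ell(\xi)$ and (b).

Let $1<\xi\leq C$. The one-dimensional factors have the positive weights
$N$ and $\xi$. So by \eqref{E5.3.1}, every nonzero class in $M$ has weight
less than $\ell(\xi)-\xi$. In particular $\CMreg_\xi(G)=\ell(\xi)$. Form
$K^\xi$ over $G$, and suppose that $h$ maps to zero in $H^p_\fm(K^\xi)$.
Then $H^{p-1}_\fm(K^\xi/G)_N\neq0$. By Lemmas \ref{lem1.3} and
\ref{lem2.2}(1), there are $i,j$ with $0<j<\xi i$ and
$H^{p-1+i}_\fm(G)_{N-j}\neq0$. This space lies in $M$, because $j\neq0$.
But its weight is $\ell(\xi)-\xi+(\xi i-j)>\ell(\xi)-\xi$, a contradiction.
Hence $\xi\leq\tau_p$, and $\xi$ is admissible by Theorem \ref{thm0.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Each of (2) and (3) implies (1).

(1) $\Rightarrow$ (4) By Theorem \ref{thm0.2},
\[
W(A)=\bigcup_p\ \{\xi\leq\tau_p\mid a_p+\xi p\geq a_q+\xi q
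\text{ for all }q\},
\]
where $p$ and $q$ run over the finitely many indices of nonzero local
cohomology modules. Each set in the union is defined by finitely many weak
linear inequalities with rational coefficients, and is bounded above. The
union contains $(-\infty,1]$, since $\tau_p\geq g\geq1$ for all $p$.

(4) $\Rightarrow$ (2), (3) Let $q\geq1$ be a common denominator of the
$c_i$, and let $C\geq c_{2r+1}$ be an integer. For $0\leq i\leq2r+1$ put
\[
p_i=2+qi,\qquad N_i=N_0-q(c_1+\dots+c_i),\qquad\ell_i(\xi)=N_i+p_i\xi,
\]
where the integer $N_0$ is so large that every $N_i\geq2C+3$. Then
$\ell_i(\xi)-\ell_{i-1}(\xi)=q(\xi-c_i)$. So $\ell_i(\xi)$ is the largest
of these numbers exactly when $c_i\leq\xi\leq c_{i+1}$, with $c_0=-\infty$
and $c_{2r+2}=\infty$. Therefore $\xi\in\Sigma$ if and only if
$\max_i\ell_i(\xi)$ is attained at an even index.

Apply Lemma \ref{lem5.3} to $(p_i,C,N_i)$. Let $B^i$ be the algebra $G$ for
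even $i$, and the algebra $D$ for odd $i$. Let $A$ be the fiber product of
the $B^i$. By the choice of the algebras $G$, we can make $A$ commutative,
or make it generated in degree $1$. We show that $W(A)=\Sigma$. Both sets
contain $(-\infty,1]$, so let $\xi>1$. Then
$c:=\max_i\CMreg_\xi(B^i)\geq\max_i\ell_i(\xi)>\xi$.

\medskip\noindent
\textbf{Case 1:} $\xi\in\Sigma$. Then $\xi\leq C$, so
$\CMreg_\xi(B^i)=\ell_i(\xi)$ for all $i$. Thus $c$ is attained at an even
index $i$, and $\xi$ is admissible for that $B^i$. By Lemma
\ref{lem5.2}(2), $\xi\in W(A)$.

\medskip\noindent
\textbf{Case 2:} $\xi\notin\Sigma$. Let $i$ satisfy $\CMreg_\xi(B^i)=c$. If
$i$ is odd, then $\xi$ is obstructed for $B^i$ by Lemma \ref{lem5.3}(1). If
$i$ is even, then $c>\ell_i(\xi)$, and $\xi$ is obstructed for $B^i$ by
Lemma \ref{lem5.3}(2b). By Lemma \ref{lem5.2}(1), $\xi\notin W(A)$.
\end{proof}

\section{The defect}
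\label{sec6}

This last section measures the failure of \eqref{E0.0.2} outside $W(A)$.
For commutative algebras the complexes $K^\eta$ play a role like that of
Koszul complexes in the unweighted theory of \cite{Ng}.

\begin{proof}[Proof of Theorem \ref{thm0.6}]
(1) Lemma \ref{lem1.4}(2) applies to $F$. For $n\gg0$ it gives
$\Torreg_\xi(F_{\leq n})=\Torreg_\xi(\Bbbk)$ and
$\CMreg_\xi(F_{\leq n})=0$. So the perfect complex $F_{\leq n}$ attains the
upper bound $\ASreg_\xi(A)$ for the defect.

(2) For $\eta\leq\xi$ put $\kappa(\eta)=\CMreg_\xi(K^\eta)$. This is a real
number, by Theorem \ref{thm1.2}(2) and Lemma \ref{lem1.3}. Let
$\eta\leq\zeta\leq\xi$. As $A$ is commutative, $K^\eta\otimes_AK^\zeta$ is
a minimal free complex. Its cells other than $1\otimes1$ have negative
$\zeta$-weight. By Lemma \ref{lem2.4}, the inclusion
\begin{equation}
\label{E6.0.1}\tag{E6.0.1}
K^\zeta=A\otimes_AK^\zeta\longrightarrow K^\eta\otimes_AK^\zeta
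\end{equation}
splits. Together with Lemma \ref{lem1.3}, applied to
$Y=\RG(A)\otimes_AK^\eta$, this gives
\[
\kappa(\zeta)\leq\CMreg_\xi(K^\eta\otimes_AK^\zeta)\leq\kappa(\eta).
\]
So $\kappa_0:=\lim_{\eta\to\xi^-}\kappa(\eta)$ exists and equals
$\inf_{\eta<\xi}\kappa(\eta)$. It is finite, since
$\kappa_0\geq\kappa(\xi)$.

Let $\eta<\xi$. A cell of $K^\eta_i$ has $\xi$-weight at most
$(\eta-\xi)i$, so Lemma \ref{lem1.4}(2) applies to $K^\eta$. For $n\gg0$
the perfect complex $K^\eta_{\leq n}$ has $\Torreg_\xi=0$ and
$\CMreg_\xi=\kappa(\eta)$. Hence
$\delta_\xi(A)\geq\CMreg_\xi(A)-\kappa_0$.

For the reverse inequality, let $X$ be normalized. It has finitely many
cells, so there is an $\eta<\xi$ with $j<\eta i$ for all its cells of types
$(i,j)$ with $i>0$. Put $Y=\RG(A)\otimes_AK^\eta$. By Lemma
\ref{lem1.4}(2), $H(Y)$ has a nonzero class of weight
$\deg_\xi(Y)=\kappa(\eta)$. The map $H(Y)\to H(Y\otimes_AK^\eta)$ is
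injective, by \eqref{E6.0.1} with $\zeta=\eta$ and the symmetry of the
tensor product. Proposition \ref{pro3.1} and Lemma \ref{lem1.3} now give
\[
\kappa_0\leq\kappa(\eta)=\deg_\xi(Y\otimes_AX)
=\deg_\xi\bigl((\RG(A)\otimes_AX)\otimes_AK^\eta\bigr)\leq\CMreg_\xi(X).
\]
Thus $\delta_\xi(A)\leq\CMreg_\xi(A)-\kappa_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.3}{\rm(4)}]
Every $\xi\leq1$ is admissible by Theorem \ref{thm0.2}. Let $\xi>1=g$.
Since $t_i-i$ is bounded above, Theorem \ref{thm0.6}(1) gives
$\delta_\xi(A)=\ASreg_\xi(A)$. This is nonzero by Theorem \ref{thm0.5}(2).
\end{proof}

\begin{example}
\label{ex6.1}
Let $S=\Bbbk[x_1,\dots,x_n]$ with $\deg x_i=1$. Let $A=S/(f_1,\dots,f_c)$,
where the $f_i$ form a regular sequence of forms of degrees $e_i\geq2$. We
claim that
\[
\delta_\xi(A)=
\begin{cases}
0,&\xi\leq1,\\
n(\xi-1)+\sum_{e_i<2\xi}(e_i-\xi),&\xi>1.
\end{cases}
\]
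Let $\xi>1$. Take $1<\eta<\xi$ so close to $\xi$ that $e_i<2\xi$ implies
$e_i<2\eta$, and put $Q=S/(f_i\mid e_i<2\eta)$. In Tate's minimal
resolution $P$ of $\Bbbk$ over $Q$ \cite{Ta}, the type of each cell is a
sum of pairs $(1,1)$ and $(2,e_i)$ with $e_i<2\eta$. So all cells of
$L=A\otimes_QP$ other than $1$ have negative $\eta$-weight.

The homology $\Tor^Q(A,\Bbbk)$ of $L$ is an exterior algebra. It has one
generator, of homological degree $1$ and internal degree $e_i$, for each
$e_i\geq2\xi$. Thus $H_0(L)=\Bbbk$, and
$\ged H_m(L)\geq2\eta m\geq\eta(m+1)$ for $m\geq1$. By Lemma
\ref{lem2.2}(4), $L\cong K^\eta$. As its homology is finite-dimensional,
$\CMreg_\xi(K^\eta)=\sum_{e_i\geq2\xi}(e_i-\xi)$. On the other hand
$\CMreg_\xi(A)=n(\xi-1)+\sum_i(e_i-\xi)$. The claim follows from Theorem
\ref{thm0.6}(2).

If some $e_i>2\xi$, then $\Torreg_\xi(\Bbbk)=\infty$, and \eqref{E0.0.1}
gives no bound on the defect.
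\end{example}

Commutativity enters the proof of Theorem \ref{thm0.6}(2) through tensor
products of free complexes, and we have found no replacement for them. This
leaves the following problem.

\begin{question}
\label{que6.2}
Is $\delta_\xi(A)$ finite for every $\xi$ and every algebra $A$ satisfying
Hypothesis \ref{hyp1.1}?
\end{question}

\end{document}
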